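\documentclass[aps,preprint,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}
\title{Dispersion, Condensation and Effective Mass of the Local Bosons in the Boson-Fermion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local bosons hybridized with itinerant electrons acquire a zero-frequency dispersion at every coupling and temperature. At high density $n_B$ they condense, at positive temperature on the cubic lattice and in the ground state on the square lattice, with an effective mass bounded above and below by constant multiples of $Vn_B^{3/2}/t^2$.
\end{abstract}
\maketitle

The boson-fermion model \cite{RR,FL} describes band electrons which exchange pairs with immobile bosons, and it has been studied mainly in connection with the high $T_c$ superconductors. Its Hamiltonian is
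\be
H=\xi\sum_{x,\sigma}c^\dagger_{x\sigma}c_{x\sigma}
-t\sum_{x\sim y,\sigma}c^\dagger_{x\sigma}c_{y\sigma}
+E\sum_x b_x^\dagger b_x+V\sum_x(b_x^\dagger P_x+P_x^\dagger b_x)
\label{H}
\ee
on a periodic $d$-dimensional lattice of side $L\ge4$. Here $P_x=c_{x\downarrow}c_{x\uparrow}$, $t>0$ is the hopping, $V>0$ is the hybridization, $\xi=2dt-\mu$, and $E=\Delta_B-2\mu>0$, where $\Delta_B$ is the boson level. The $b_x$ are canonical bosons, as in Refs.~\onlinecite{MTC,DR}. We write $\beta=1/T$, $Z=\Tr e^{-\beta H}$ and $n_B=\langle b_x^\dagger b_x\rangle$.

Self-consistent perturbation theory indicated that the bosons become itinerant \cite{RRE}. Moca, Tifrea and Crisan \cite{MTC} obtained a dispersion $q^2/2m^*$ with $m^*\propto T$ from truncated flow equations, leaving condensation aside. Doma\'nski and Ranninger \cite{DR} solved the flow equations numerically to order $V^2$ and found a mass which saturates at low $T$. The superconducting phase has been treated in the random-phase and $T$-matrix approximations \cite{KR,Mic}, and its mean-field description has been disputed \cite{Alex}. None of these calculations controls the neglected terms.

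Here the itinerancy will be obtained from Eq.~(\ref{H}) with no truncation. We first bound the dispersion from below for all parameters, Eq.~(\ref{disp}). We then prove condensation at high density, Eq.~(\ref{main1}), and determine the mass of the condensed bosons up to a numerical factor, Eq.~(\ref{main2}).

The method starts from Lieb's spin-reflection positivity \cite{Lieb}. The new step is to use Pauli blocking to exhibit an exact boson hopping inside the positive expansion. An extra boson is then carried along a random path, and a second moment is estimated. Such path averages go back to Refs.~\onlinecite{BPP,Abbe,GS}. They were combined with detours around bad regions in the proof of condensation for hard spheres \cite{OAI}.

We write the electron space as a product of two spinless Fock spaces. Conjugation with $(-1)^{N_\uparrow(N_\uparrow-1)/2}$ turns $P_x$ into $c_x\otimes c_x$, and $b_x\to-b_x$ reverses the sign of $V$. The expansion in $V$ is an integral over sets $\omega$ of vertices $(x,s,\pm)$. A $+$ vertex creates a boson at site $x$ and imaginary time $s$, and a $-$ vertex destroys one. The two spins give the same real factor, so
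\be
Z=\sum_n\int d\omega\,B(n,\omega)\Psi(\omega)^2,\qquad
\Psi(\omega)=\Tr\Big[e^{-\beta K}\,{\cal T}\prod_{\omega}c^\#_x(s)\Big].
\label{pos}
\ee
Here $K$ is the spinless band Hamiltonian, ${\cal T}$ is the fermionic time ordering, and $c^\#$ is $c$ at a $+$ vertex and $c^\dagger$ at a $-$ vertex. The sum is over the initial boson numbers. The weight $B$ vanishes unless the boson numbers $n_x(s)$ are nonnegative and periodic, and then
\be
B=e^{-E\sum_x\int n_x(s)ds}\prod_\omega V\sqrt{n^>},
\ee
where $n^>$ is the larger of the boson numbers before and after the vertex. The expansion converges because the sectors of the conserved total charge have finite dimension.

Let $\chi_x=\int_0^\beta\langle b_x(s)b_0^\dagger\rangle ds$, with Fourier transform $\hat\chi({\bf q})>0$. The exact zero-frequency energy of a boson, measured from $2\mu$, is $E^R({\bf q})=1/\hat\chi({\bf q})$. Integrating the equation of motion $[b_x,H]=Eb_x+VP_x$ over $s$, once for each boson operator, gives
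\be
\chi_x=\frac{\delta_{x0}}{E}+\frac{V^2}{E^2}\int_0^\beta\langle P_x(s)P_0^\dagger\rangle ds .
\ee
Let $\Psi_x$ be $\Psi$ with $c_x(s)c_0^\dagger$ inserted. The expansion of $Z\langle P_x(s)P_0^\dagger\rangle$ has the integrand $B\Psi_x^2$. That of $ZG_x(s)$, where $G_x(s)=\langle c_{x\uparrow}(s)c^\dagger_{0\uparrow}\rangle$, has the integrand $\pm B\Psi_x\Psi$. The Schwarz inequality gives
\be
\langle P_x(s)P_0^\dagger\rangle\ge G_x(s)^2 ,
\ee
and in particular $\chi_x\ge0$.

For a neighbor $x$ of the origin, the spectral measure of $G_x$ has total weight $0$ and first moment $-t$. Its absolute value is bounded by the on-site spectral measure, whose second moment is
\be
\langle\{[c_{x\uparrow},H],[c_{x\uparrow},H]^\dagger\}\rangle\le\xi^2+2dt^2+V^2(n_B+1)\equiv t\Omega/2 .
\ee
Hence $|G_x(i\nu)|\ge t/\nu^2-t\Omega/2|\nu|^3\ge t/2\nu^2$ at Matsubara frequencies $|\nu|\ge\Omega$. By Parseval's identity $\int G_x^2ds\ge t^2/[12\pi(\Omega+2\pi T)^3]$. Keeping only the neighbors in $\hat\chi(0)-\hat\chi({\bf q})=\sum_x\chi_x(1-\cos{\bf q}x)$, we obtain
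\be
E^R({\bf q})-E^R(0)\ge\frac{V^2t^2}{6\pi(\Omega+2\pi T)^3}
\left(\frac{E^R(0)}{E}\right)^2\sum_{i=1}^d(1-\cos q_i).
\label{disp}
\ee
This holds at every coupling, density and temperature. The quadratic lower bound survives the limit $L\to\infty$ whenever $E^R(0)$ stays positive.

In the condensed phase $E^R(0)\to0$, and a different argument is needed. From now on $d=2$ or $3$. We fix $t,V,\Delta_B$ arbitrarily and raise $\mu$, so that $E$ is small. The density, the pairing energy and the coherence energy then have the scales
\be
\bar n=\frac{V^2}{4E^2},\qquad U=V\sqrt{\bar n}=\frac{V^2}{2E},\qquad J=\frac{t^2}{U}.
\ee
With a large number $\kappa$, to be chosen below, we assume
\be
T\le\frac{J}{4\kappa}\quad(d=3),\qquad\quad T\le\frac{J}{\kappa L}\quad(d=2).
\label{temp}
\ee
Positive constants $C,c$, and errors $o(1)$ as $E\to0$, may depend on $t,V,\Delta_B,\kappa$. They are uniform in $L$ and $T$. A constant is called absolute if it depends on no parameter.

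We need some estimates for one site. Let $Q_x=b_x^\dagger b_x+P_x^\dagger P_x$, let $\pi_x$ project on single occupancy, and put
\be
h_x=EQ_x+V(b_x^\dagger P_x+P_x^\dagger b_x)+U/2,\qquad
u(Q)=\tfrac12E(\sqrt Q-\sqrt{\bar n})^2 .
\ee
At given $Q$ the eigenvalues of $h$ are $EQ+U/2\pm V\sqrt Q$ for $\pi=0$, and $EQ+U/2$ for $\pi=1$. The lowest is $2u(Q)$. Since $\beta E\ge c$ and $\beta\ge cU$,
\be
\tr e^{-\beta h}\ge e^{-\beta E},\qquad
\tr e^{-\beta h/2}\le C\bar n\le e^{C\beta},\qquad
\tr\pi e^{-\beta h}\le Ce^{-\beta U/2}.
\label{site}
\ee
Up to a constant, $H-\sum h_x$ is a sum of local terms of norm at most $C$. Removing those which touch a set $S$ of sites changes a partition function by a factor at most $e^{C\beta|S|}$. Therefore, for small $E$,
\be
\Tr e^{-\beta(H'-\sum_Sh_x/2)}\le e^{C\beta|S|}Z,\qquad
\Tr\Big[e^{-\beta H_S}\prod_S\pi_x\Big]\le e^{-\beta U|S|/3}Z .
\label{cut}
\ee
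Here $H'$ is any Hamiltonian with $\|H'-H\|\le C|S|$, and $H_S$ is $H$ without the hopping on the bonds touching $S$. The first bound, with $S$ the whole lattice, and the Peierls--Bogoliubov inequality give
\be
\langle h_x\rangle\le C,\qquad
\langle(\sqrt{Q_x}-\sqrt{\bar n})^2\rangle=o(\bar n),\qquad n_B=\bar n(1+o(1)).
\label{dens}
\ee

In order to exhibit the boson hopping, we divide $[0,\beta]$ into $M=\lfloor\beta J/\kappa\rfloor$ slabs of length $\tau$. Each slab is divided into $N=\lceil\tau U\rceil$ slots of length $\delta$. Then
\be
\kappa\le\tau J\le2\kappa,\qquad U\delta\to1,\qquad c\bar n\le N\le C\bar n,\qquad\tau\le CN^{1/2}.
\label{scales}
\ee
A site during one slab is called a \emph{block}, and a site during one slot a \emph{cell}. The \emph{word} of a cell is the chronological list of the signs of its vertices. The operators under ${\cal T}$ in Eq.~(\ref{pos}) are listed block by block, and chronologically within each block.

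In a cell, $e^{-E\int n}$ equals $e^{-E\delta n}$, with $n$ taken at the start of the cell, times a factor $e^{\mp E(\delta-s)}$ for each $\pm$ vertex. Here $s$ is counted from the start of the slot. We absorb the square root of each such factor into the corresponding operator of $\Psi$. Then $B=\prod_vB_v$, where $B_v$ depends only on the words of the block $v$ and on its initial boson number $n_v$. The modified operators obey
\be
\partial_sc_x=-\xi'c_x+t\sum_{y\sim x}c_y,\qquad\xi'=\xi-E/2=2dt-\Delta_B/2 .
\label{eom}
\ee
For each cell and word we expand $\Psi$ in a real orthonormal basis of functions of the vertex times. A configuration $\alpha$ gives every cell a word and a basis function. By Parseval's identity $Z=\sum_{n,\alpha}B\,\Psi(\alpha)^2$, which is again a sum of nonnegative terms.

The star of a directed bond $y\to x$ consists of its center $x$ and the $2d$ neighbors of $x$. We color the directed bonds with an absolute number $r\ge2$ of colors, so that bonds of one color have disjoint stars. In the $i$th slot of a slab, each bond of color $i$ modulo $r$ has a \emph{gate}, made of the cells of its star. Different gates are disjoint. Define the normalized functions
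\be
f(s)=\sqrt{2/\delta}\,\sin(\pi s/\delta),\qquad
g=\frac{\xi'f-\partial_sf}{\sqrt{\xi'^2+\pi^2/\delta^2}} .
\ee
For the one-letter word $+$ we use a basis containing $g$ in the center of a gate, and a basis containing $f$ in all other cells. A gate is \emph{ready} if its center is empty and its other cells all carry $(+,f)$. It is \emph{fired} if its center carries $(+,g)$, the cell of $y$ is empty, and its other cells carry $(+,f)$.

Whatever the configuration outside the gate,
\be
\Psi(\text{fired})=\pm\sqrt\lambda\,\Psi(\text{ready}),\qquad
\lambda=\frac{t^2}{\xi'^2+\pi^2/\delta^2}.
\label{gate}
\ee
To see this, note that the fired state has only one operator in the center cell. Equation~(\ref{eom}) therefore holds under ${\cal T}$ without contact terms. Since $f$ vanishes at both ends of the slot, integration by parts replaces $\int gc_x$ by $\sqrt\lambda\sum_{z\sim x}\int fc_z$. For $z\ne y$ the factor $\int fc_z$ is already present, and the term vanishes by antisymmetry. The term $z=y$ is the ready state. Thus firing a gate moves one boson from $y$ to $x$ and multiplies the electronic weight by exactly $\lambda$.

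We next show that ready gates are abundant. Put $R=\lceil c_0N\rceil$, with $c_0$ a small absolute constant. A block $v$ is \emph{regular} if the following two conditions hold.

(a) We have $|n_v-\bar n|\le N^{9/10}$. For every $i\le N$, the first $i$ cells contain $iU\delta/2$ vertices of each sign, up to an error of at most $N^{9/10}$.

(b) In this slab, every directed bond with an end at the site of $v$ has at least $R$ ready gates and at most $R/4$ fired gates.

Let $a_x=(b_x^\dagger b_x+1)^{-1/2}b_x$, an operator of norm one. Let $Z_+$ be the trace with $a^\dagger$ inserted at the end of a block $v_0$ and $a$ at the end of another block $v_1$. Let $Z_-$ have the two insertions exchanged, and let $Z_0=Z$. The insertions only shift a boson number by one between two consecutive blocks. We claim that for every set $A$ of blocks, including the empty set,
\be
Z_{0,\pm}[\text{all blocks of $A$ are irregular}]\le p^{|A|}Z,\qquad p=o(1),
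\label{peierls}
\ee
where the bracket restricts the sum over configurations.

The regularity of $v$ depends only on its neighborhood, by which we mean the blocks of the same slab within distance $2$. Choose $A'\subset A$ with disjoint neighborhoods and $|A'|\ge c|A|$, and let ${\cal S}$ be the union of these neighborhoods. Expand $\Psi$ in all hopping terms which have an end in a block of ${\cal S}$, and call these ends \emph{pins}. Also insert the projectors on the empty and the occupied site at the start and the end of each block of ${\cal S}$. This gives $\Psi=\int d\eta\,\Psi_\eta$, where $\eta$ lists the hops and the projectors, and $d\eta$ includes a factor $t$ for each hop. The total mass of $d\eta$ is at most $(4e^{4dt\tau})^{|{\cal S}|}$, so
\be
\Psi(\alpha)^2\le e^{C\tau|A'|}\int d\eta\,\Psi_\eta(\alpha)^2 .
\label{cs}
\ee

Under the weight $B\Psi_\eta^2d\eta$ the two spins hop together on these bonds. In a block of ${\cal S}$, therefore, $Q_x(s)$ is a number, which changes by one at each pin and is otherwise constant. Let $X$ be the number of pins plus the sum of $\int u(Q)ds$ over the blocks of ${\cal S}$. The total weight with the extra factor $e^X$ is the trace of a product of $M$ operators $e^{-\tau H_j}$, separated by operators of norm at most one. If $S_j$ is the set of sites of ${\cal S}$ in slab $j$, then $H_j$ is $H_{S_j}-\sum_{S_j}u(Q_x)$ plus a pair hopping of amplitude at most $e^2t$ on the removed bonds. H\"older's inequality, $u(Q)\le h/2$ and Eq.~(\ref{cut}) bound this trace by
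\be
\prod_j(\Tr e^{-\beta H_j})^{1/M}\le e^{C\tau|A'|}Z .
\ee

Call $v\in A'$ exceptional if some block $v'$ of its neighborhood has more than $N^{3/5}$ pins or has $|n_{v'}-\bar n|>N^{4/5}$. By Eq.~(\ref{scales}) such a neighborhood contributes at least $cN^{3/5}$ to $X$. The configurations in which $m$ given elements of $A'$ are exceptional thus have weight at most
\be
e^{C\tau|A'|-cmN^{3/5}}Z .
\label{exc}
\ee

Now fix $\eta$, all the numbers $n_v$, and the configuration outside ${\cal S}$. In a block of ${\cal S}$ the site is isolated apart from its pins. Its operators anticommute with those of the other sites in the slab, and can be collected between its two projectors. Their product vanishes unless creation and annihilation alternate. In that case it is a multiple of an operator fixed by $\eta$, and the difference of the numbers of $+$ and $-$ vertices is also fixed by $\eta$. Consequently $\Psi_\eta$ factorizes over the blocks of ${\cal S}$, which are conditionally independent. The sign of each factor depends only on the words and on the order of the vertices relative to the pins.

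It follows that in a cell without pins and with the word $+$, the amplitude depends on the vertex time through a factor $e^{-\xi's}$. This function is orthogonal to $g$, so a gate without pins is never fired. After normalization, its squared overlap with $f$ is $8/\pi^2+o(1)$.

The words in a block are those of a Poisson process of rate $V\sqrt{Q(s)}$, with two modifications. The detuning $\xi'$ contributes a weight between $e^{-C\tau}$ and $e^{C\tau}$. Also, the parity of the number of points is prescribed in each of the intervals into which the pins cut the block. A prescribed parity has probability at least $1/6$, unless it is odd and the mean number of points is below $1/4$. In the latter case the interval contains no whole cell, and the conditioned law is at most $e^{1/4}$ times the law of the free process with one uniform point added. For a nonexceptional $v$ we may therefore compute with free Poisson processes, at the cost of a factor $e^{CN^{3/5}}$ and at most $CN^{3/5}$ added points. The signs alternate within each interval.

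The rate is $U(1+O(N^{-1/5}))$, so by Chernoff's bound condition (a) fails with probability at most $e^{-cN^{4/5}}$. For (b), each bond has at least $N/r-CN^{3/5}$ gates with no pins in their cells or in the cells just before them. Given the history before these two slots, such a gate is ready with a probability bounded below by an absolute constant. Indeed, the first slot can set the required occupations, and the second can supply the required words. For small $c_0$, the probability of fewer than $R$ ready gates is at most $e^{-cN}$. The number of fired gates is at most $CN^{3/5}\le R/4$.

Thus a nonexceptional $v$ is irregular with conditional probability at most $e^{-cN^{4/5}}$, independently of the other elements of $A'$. With Eqs.~(\ref{cs}) and (\ref{exc}), the left side of Eq.~(\ref{peierls}) is at most $(2e^{C\tau-cN^{3/5}})^{|A'|}Z$. Since $\tau\le CN^{1/2}$, the claim is proved.

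We now rewrite the model in terms of integer flows on the lattice of blocks, $\mathbb Z_L^d\times\mathbb Z_M$. A spatial edge $e$ of this lattice is a bond during one slab. If each of its two directions has at least $R$ gates which are ready or fired, we call the first $R$ of them in each direction \emph{switches}. Otherwise $e$ has no switches. This choice is not affected by changing a gate from ready to fired or back. Put $k_e=k^+-k^-$, the difference of the numbers of fired switches in the two directions. On the temporal edge entering $v$ put $k_e=n_v$. By Eq.~(\ref{gate}), the switch positions with $k_e=k$ have the total electronic weight $w(k)$, where
\be
\sum_kw(k)z^k=(1+\lambda z)^R(1+\lambda/z)^R .
\label{w}
\ee
On an edge without switches we set $w(k)=\delta_{k0}$.

Given $k_e=k$, these weights give $k^+$ a law proportional to $\binom R{k^+}\binom R{k^+-k}\lambda^{2k^+}$. The likelihood ratios are monotone, so $k^+$ increases and $k^-$ decreases stochastically with $k$. Sample $k^+$ for all $k$ as the same uniform quantile, and fire the switches of each direction in a uniformly random order. The switch positions are then a function of $k_e$ with the correct law, and exactly one switch changes when $k_e$ changes by one.

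Let the environment ${\cal E}$ consist of these quantiles and orders, together with the configuration $\alpha$ with all switches set to ready. We obtain the exact representation
\be
Z_{0,\pm}=\int d{\cal E}\sum_{k\in{\cal K}_{0,\pm}}W(k),\qquad
W=\prod_vW_v,\qquad W_v=B_v\prod_{\text{spatial }e\ni v}w(k_e)^{1/2}.
\label{flow}
\ee
The positive measure $d{\cal E}$ contains the whole nonlocal factor $\Psi^2$ and is the same in the three cases. The factor $W_v$ depends on ${\cal E}$ and on the $k_e$ at $v$ only. The set ${\cal K}_0$ consists of the flows with a certain divergence, fixed by ${\cal E}$ through the balance of the boson number in each block. Adding a unit flow from $v_0$ to $v_1$ maps ${\cal K}_-$ onto ${\cal K}_0$, and ${\cal K}_0$ onto ${\cal K}_+$.

Fix $0<\epsilon_1\le1/40$. We say that $v$ is $m$-smooth at $k$ if, for all integer changes $j$ with $|j_e|\le m$, the weight $W_v(k+j)$ is positive and its logarithm is within $\epsilon_1$ of one affine function of $j$. A regular block is $3$-smooth, provided that $\kappa$ exceeds a number depending only on $\epsilon_1$ and that $E$ is small. We check the two kinds of factors in $W_v$.

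First, a change of one switch adds or removes a $+$ vertex in some cell $i$, and shifts the later boson numbers of the block by one. By (a) it changes $\ln B_v$ by
\be
\pm\Big[\ln U+\frac{(N-i)U\delta}{2\bar n}-(N-i)E\delta\Big]+o(1)=\pm\ln U+o(1),
\ee
because $U=2E\bar n$ and $N\le C\bar n$. The sign is that of the flow into $v$. In the same way a unit change of $n_v$ changes $\ln B_v$ by $o(1)$.

Second, (b) gives $|k_e|\le R/4$. Take $k=k_e\ge0$ by symmetry, and choose $z\ge1$ so that the distribution proportional to $w(j)z^j$ has mean $k$. Up to a shift this is a sum of $2R$ independent Bernoulli variables. Of these, $R$ have a parameter between $\lambda/2$ and $1/2$, so the variance satisfies $\varsigma^2\ge R\lambda/4\ge c_0\kappa/40$. For any sum of independent Bernoulli variables, $\varsigma$ times a point probability differs from the standard normal density at the standardized point by at most an absolute constant over $\varsigma$ \cite{Pit}. Hence $z^jw(k+j)/w(k)=1+O(\kappa^{-1/2})$ for $|j|\le3$, with an absolute constant. This completes the check.

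Call a block \emph{bad} if it is not $2$-smooth. If $|\gamma_e|\le1$ on all edges, then every block which is bad for $k+\gamma$ is irregular for $k$.

We next construct random paths which avoid the bad blocks. By Theorem 1.1 of Ref.~\onlinecite{BPP}, there is an integer process with $\zeta_0=0$, steps $\pm1$, and
\be
{\rm Prob}(\zeta_{j+i}=z\mid\zeta_0,\dots,\zeta_j)\le C_0\,i^{-3/4},
\label{bpp}
\ee
where $C_0$ is absolute. Choose an axis of the lattice of blocks, with levels $j=0,\dots,l$, and two transverse directions of period at least $L$. A \emph{guide} is the sequence of transverse positions
\be
X_j=\bar X_j+(\zeta_i,\zeta'_i),\qquad i=\min(j,l-j),
\ee
where $\zeta$ and $\zeta'$ are independent copies acting in those two directions. Distances below are taken in the maximum norm on the torus.

We use two cases. In the \emph{open} case $1\le l\le L/2$, and $\bar X_j$ is a fixed sequence with steps of size at most one, leading from $v_0$ to $v_1$. In the \emph{closed} case the axis is the first spatial direction, $l=L$, and $\bar X_j$ is a constant, uniformly distributed over the $L^{d-1}M$ transverse positions.

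The detours are built as in Lipschitz percolation \cite{Lip}. Let ${\bf e}$ be a unit vector in one of the two transverse directions. The point $(j,\rho)$, with integer height $\rho\ge0$, is \emph{obstructed} if level $j$ has a bad block within distance $3$ of $X_j+\rho{\bf e}$. A \emph{chain} is a sequence of distinct points which starts at height $0$ and makes $m$ steps, with $1\le m\le\lceil l/2\rceil$. Each step goes either from an obstructed point $(j,\rho)$ to $(j,\rho+1)$, or from any point $(j,\rho)$ to $(j\pm1,\rho-1)$. At least half of the steps go up. The \emph{shadow} of the chain is the set of levels in $[0,l]$ within distance $m$ of its start. It has between $m$ and $3m$ elements.

The guide \emph{succeeds} if no shadow contains $0$ or $l$. In that case let $\rho_j$ be the greatest height reached by a chain at level $j$, or $0$ if there is none. No chain then has the maximal length, so any allowed step from the end of a chain leads to a point reached by a chain. It follows that $(j,\rho_j)$ is not obstructed, that $|\rho_{j+1}-\rho_j|\le1$, and that $\rho_0=\rho_l=0$.

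Within each level $j<l$, join $X_j+\rho_j{\bf e}$ to $X_{j+1}+\rho_{j+1}{\bf e}$ by a shortest path, chosen by a fixed rule, and then step to level $j+1$. This defines a unit flow $\gamma(X,k)$. At each level it visits at most $10$ blocks, all within distance $3$ of $X_j+\rho_j{\bf e}$, so none of them is bad. If the guide fails, we discard it in the open case and put $\gamma=0$ in the closed case.

To control the detours, take two guides $X^1,X^2$ and form their chains with the irregular blocks in place of the bad ones. Let ${\cal D}$ be the union of all their shadows, and call its maximal intervals components. For fixed guides and disjoint intervals $I_1,I_2,\dots$ we have
\be
Z_{0,\pm}[\text{each $I_i$ is a component of ${\cal D}$}]\le p_1^{\sum|I_i|}Z,\qquad p_1=o(1).
\label{comp}
\ee
Indeed, among the shadows covering a component $I$ one can select disjoint ones covering at least half of it. Their chains can be specified in at most $C^{|I|}$ ways, and contain at least $|I|/12$ distinct obstructed points. Each such point requires an irregular block in one of at most $7^d$ positions, and one block obstructs at most $28$ points. Equation~(\ref{peierls}) now gives Eq.~(\ref{comp}) with $p_1=Cp^{1/336}$. In particular, in the ensemble $Z_0$ a guide fails with probability at most $2\sum_{m\ge1}p_1^m\le4p_1$.

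Start from the ensemble $Z_0$ and replace $k$ by $k'=k+\gamma(X,k)$. The resulting weight is $W(k')Y(k')$, where
\be
Y(k')=\Av\sum_\gamma{\bf 1}[\gamma=\gamma(X,k'-\gamma)]\,\frac{W(k'-\gamma)}{W(k')}
\ee
and $\Av$ is the average over guides. Smoothness along the path ensures that $W(k')>0$ for every term which contributes.

The square $Y^2$ involves two independent guides and two paths $\gamma_1,\gamma_2$. Put $k''=k'-\gamma_1-\gamma_2$, which lies in ${\cal K}_-$ in the open case and in ${\cal K}_0$ in the closed case. Then
\be
\frac{W(k'-\gamma_1)W(k'-\gamma_2)}{W(k')}\le e^{4\epsilon_1|\gamma_1\cap\gamma_2|}\,W(k''),
\label{cancel}
\ee
where $|\gamma_1\cap\gamma_2|$ counts the common blocks. At a block missed by one of the paths, the factors $W_v$ on the two sides agree exactly. At a common block we use $2$-smoothness.

For given $k''$ and given guides, the paths must solve
\be
\gamma_1=\gamma(X^1,k''+\gamma_2),\qquad\gamma_2=\gamma(X^2,k''+\gamma_1),
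\ee
and we have to count the solutions. Form ${\cal D}$ from the irregular blocks of $k''$. Every chain entering these equations lies over a component $I$ of ${\cal D}$, at heights at most $|I|$. Call an interval $I$ \emph{close} if $|X^1_j-X^2_j|\le|I|+6$ for some $j\in I$.

Adding a path changes badness only at its own blocks. Over a component which is not close, the chains of each guide are therefore those defined by the bad blocks of $k''$ itself. This remains true at the identified levels $0$ and $L$ of the closed case, where $X_0=X_L$ and both heights vanish. Over a close component the heights can be chosen in at most $3^{|I|}$ ways. Including the possibility of failure, there are at most $\prod16^{|I|}$ solutions, the product being over the close components.

The two paths can meet only over close components, or at levels with $|X_j^1-X_j^2|\le6$. Each such level costs at most $e^{40\epsilon_1}\le e$ in Eq.~(\ref{cancel}). Summing over the possible families of close components with Eq.~(\ref{comp}), we find
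\begin{align}
\frac1Z\int d{\cal E}\sum_{k'}WY^2
&\le\Av\Big[e^{40\epsilon_1\#\{j:\,|X^1_j-X^2_j|\le6\}}\prod_{I\ \rm close}\big(1+(16ep_1)^{|I|}\big)\Big]\nonumber\\
&\le\Av\exp\sum_{j=0}^l\varphi(X_j^1-X_j^2),
\end{align}
where the product is now over all close intervals, and
\be
\varphi(z)=40\epsilon_1{\bf 1}[|z|\le6]+\sum_{m\ge\max(1,|z|-6)}m(16ep_1)^m .
\ee

Put $\phi=e^{2\varphi}-1$. The sum $\|\phi\|_1=\sum_z\phi(z)$ is as small as we wish when $\epsilon_1$ and $p_1$ are small. The difference of the guides is symmetric under $j\to l-j$, so the exponential is at most $\prod_{j\le l/2}[1+\phi(X^1_j-X^2_j)]$. We expand this product and condition successively on the past. By Eq.~(\ref{bpp}), a given position on the torus is reached $i\le L/2$ levels later with probability at most $4C_0^2i^{-3/2}$, which is summable. Each factor after the first thus costs an absolute constant times $\|\phi\|_1$, and
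\be
\frac1Z\int d{\cal E}\sum_{k'}WY^2\le1+2\sum_{j\le l/2}\Av\phi(X_j^1-X_j^2)\le
\begin{cases}
1+C_1\|\phi\|_1&\text{(open)},\\[2pt]
1+2\|\phi\|_1L^{2-d}/M&\text{(closed)},
\end{cases}
\label{second}
\ee
with $C_1$ absolute.

The open case gives the condensation. The total weight $\int d{\cal E}\sum WY$ is at least $(1-4p_1)Z$. By the Schwarz inequality
\be
\frac{Z_+}{Z}\ge\frac{(1-4p_1)^2}{1+C_1\|\phi\|_1}\ge1-\epsilon_2
\ee
for any prescribed $\epsilon_2>0$, if we choose first $\epsilon_1$, then $\kappa$, and then $E$.

For $d=3$ we take $v_0$ and $v_1$ in one slab, with the axis along the largest component of their separation. For $d=2$ we take the time axis and $l=\lfloor L/2\rfloor$, which is possible since $M\ge L$. Thus $\langle a_x(s)a_y^\dagger\rangle\ge1-\epsilon_2$ for all $x,y$, with $s=0$ for $d=3$ and $s=l\tau$ for $d=2$. Let $\bar a=L^{-d}\sum a_x$. The function $\langle\bar a(s)\bar a^\dagger\rangle$ is convex on $[0,\beta]$, and $[\bar a,\bar a^\dagger]\ge0$, so its maximum is at $s=0$. Hence $\langle\bar a\bar a^\dagger\rangle\ge1-\epsilon_2$.

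In the norm $\|O\|_*^2=\langle OO^\dagger\rangle$, translation invariance gives $\|a_x-\bar a\|_*^2=1-\|\bar a\|_*^2\le\epsilon_2$. Equation~(\ref{dens}) gives $\|b_x-\sqrt{\bar n}\,a_x\|_*^2=o(\bar n)$, and therefore
\be
\|b_x-\sqrt{\bar n}\,\bar a\|_*\le2\sqrt{\epsilon_2\bar n}.
\label{cond}
\ee
Equation~(\ref{dens}) also gives $V\langle b_x^\dagger P_x+P_x^\dagger b_x\rangle=-U(1+o(1))$, so $|\langle P_xb_x^\dagger\rangle|\ge(\frac12-o(1))\sqrt{\bar n}$. We replace $b_x$ by $\sqrt{\bar n}\,\bar a$, average over $x$, and apply the Schwarz inequality. The result is
\be
\Big\|L^{-d}\sum_xP_x\Big\|_*\ge\tfrac12-3\sqrt{\epsilon_2}.
\label{pair}
\ee

In order to calculate the mass we give the bosons a momentum $q$, and the electrons a momentum $q/2$, along the first axis. This multiplies the term $c_{x\sigma}^\dagger c_{y\sigma}$ by $e^{iq(x-y)_1/2}$. The free energy defines the helicity modulus $\Upsilon$ \cite{FBJ} and the effective mass by
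\be
L^{-d}[F(q)-F(0)]=\tfrac12\Upsilon q^2+O(q^4),\qquad\Upsilon=n_B/m^* .
\label{mass}
\ee
For free bosons in their ground state this is the mass in the dispersion $q^2/2m^*$.

For the upper bound on $\Upsilon$ we use the usual inequality $F''(0)\le\langle\partial_q^2H\rangle$. The hopping term of a bond has norm $2t$ and changes $\pi_x$, so its average is at most $4t\langle\pi_x\rangle^{1/2}$ in modulus. Hence $\Upsilon\le t\langle\pi_x\rangle^{1/2}$. Let $H_{\rm at}$ be $H$ without hopping. Equation~(\ref{site}) gives
\be
\Tr e^{-\beta(H_{\rm at}-U\sum\pi_x/4)}\le2^{L^d}\Tr e^{-\beta H_{\rm at}}\le2^{L^d}Z,
\ee
where the last step holds because the hopping has zero average in the Gibbs state of $H_{\rm at}$. The Peierls--Bogoliubov inequality then yields $U\langle\pi_x\rangle/4\le4dt\langle\pi_x\rangle^{1/2}+T$. Since $T\le J$, we have $\langle\pi_x\rangle^{1/2}\le50t/U$ and
\be
\Upsilon\le50J .
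\label{upper}
\ee

For the lower bound we relate $\Upsilon$ to the winding of the flow, in analogy with the formula of Pollock and Ceperley for bosons \cite{PC}. With separate phases $q,q'$ for the two spins,
\be
Z(q,q')=\sum_{n,\alpha}B\,\Psi_q(\alpha)\Psi_{q'}(\alpha),\qquad\overline{\Psi_q}=\Psi_{-\bar q}.
\ee
By the Schwarz inequality the partial sums are locally bounded for complex $q,q'$, so the series can be differentiated term by term. In Eq.~(\ref{gate}) the factor $\sqrt\lambda$ acquires the phase of the bond. Wherever $\Psi\ne0$ we therefore have, at $q=0$,
\be
\partial_q\Psi=\frac i2\Theta\Psi,\qquad\Theta=\sum_{e\parallel1}k_e+\theta({\cal E}),
\ee
with a real $\theta({\cal E})$. Denoting by $\langle\cdot\rangle_0$ the average in the ensemble $Z_0$ of Eq.~(\ref{flow}), we get
\be
\partial_q^2\big[Z(q,-q)-Z(q,q)\big]_{q=0}=4\sum B\,|\partial_q\Psi|^2\ge Z\langle\Theta^2\rangle_0 .
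\label{wind}
\ee

A successful closed path increases $\Theta$ by $L$, so $\langle(Y-1)\Theta\rangle_0\ge(1-4p_1)L\ge L/2$. In the closed case we also have $\langle Y\rangle_0=1$. Take $\kappa=\kappa_0$, an absolute constant for which $\|\phi\|_1\le1/2$ and Eq.~(\ref{second}) holds at small $E$. Then $\langle(Y-1)^2\rangle_0\le L^{2-d}/M$, and the Schwarz inequality gives
\be
\langle\Theta^2\rangle_0\ge ML^d/4 .
\label{var}
\ee

It remains to show that the response $Z(q,-q)$ to a spin twist is negligible. Expand it in all the hopping terms, and resolve the spin of every site between the hops. Each end of a hop begins or terminates an interval of single occupancy, so these intervals and the hops form closed loops. Orient each loop along the flow of spin. Its phase is $e^{iq{\cal W}/2}$, where its displacement ${\cal W}$ along the first axis is a multiple of $L$. A loop with $m$ hops has $|{\cal W}|\le m$, and ${\cal W}=0$ if $m<L$.

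The second derivative in $q$ is thus a sum over one or two marked loops, each with at least $L$ hops. We resum all the unmarked hops. Between consecutive marked hops the evolution is $e^{-sH_S}$, restricted to given spins on the set $S$ of sites occupied by the marked loops. By H\"older's inequality and Eq.~(\ref{cut}), the trace is at most $Z$ times a factor $t^me^{-Us'/3}$ for each marked loop, where $s'$ is the total duration of its intervals. The first hop of a loop can be placed with measure $C\beta L^d$, and each further hop contributes at most $C/U$. Hence
\be
\frac{|\partial_q^2Z(q,-q)|_{q=0}}{Z}\le\Xi+\Xi^2,\qquad
\Xi=C\beta L^d\sum_{m\ge L}m^2(C/U)^{m-1}.
\ee
If $T\ge2^{-L}J$, then $\Xi\le C2^LL^{d+2}(C/U)^{L-2}=o(1)$, uniformly in $L\ge4$. Equations~(\ref{wind}) and (\ref{var}) now give
\be
\Upsilon\ge\frac{ML^d/4-1}{\beta L^d}\ge\frac1{8\tau}\ge\frac{J}{16\kappa_0}.
\label{lower}
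\ee

Equations~(\ref{cond}), (\ref{pair}), (\ref{upper}) and (\ref{lower}) prove our main result, which we now state in full. Let $d=2$ or $3$, and let $t>0$, $V>0$ and $\Delta_B$ be arbitrary. For every $\epsilon>0$ there are $\kappa=\kappa(\epsilon)\ge\kappa_0$ and $E_0=E_0(\epsilon,t,V,\Delta_B)>0$ with the following property. If $0<\Delta_B-2\mu<E_0$, $L\ge4$, and $T$ satisfies Eq.~(\ref{temp}), then
\be
|\langle b_x^\dagger b_y\rangle-\bar n|\le\epsilon\bar n\quad\text{for all }x,y,\qquad
L^{-2d}\sum_{x,y}\langle P_xP_y^\dagger\rangle\ge\tfrac14-\epsilon .
\label{main1}
\ee
If in addition $T\ge2^{-L}J$, then
\be
c_1\,\frac{Vn_B^{3/2}}{t^2}\le m^*\le c_2\,\frac{Vn_B^{3/2}}{t^2},
\label{main2}
\ee
with absolute constants $c_1,c_2>0$.

On the cubic lattice both statements hold in the thermodynamic limit at fixed positive temperature. The transition temperature is therefore at least an absolute constant times $t^2/(V\sqrt{n_B})$. On the square lattice Eq.~(\ref{main1}) holds in the ground state, obtained by letting $T\to0$ at fixed $L$, and Eq.~(\ref{main2}) holds as $L\to\infty$ with $T=J/\kappa L$. In both cases almost all the bosons are condensed, although they have no hopping of their own, and the electrons have pair long-range order. The bounds on the mass do not depend on the temperature, so the law $m^*\propto T$ of Ref.~\onlinecite{MTC} does not extend into this phase.

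We know of no earlier proof of condensation, or of a finite mass of the condensate, for the Hamiltonian (\ref{H}). The closest rigorous results concern other models. References~\onlinecite{OAI,OAI2} prove condensation for dilute hard spheres, which have their own kinetic energy and carry no fermion determinant. Mishra and Senthilkumar \cite{MS}, who also use an expansion in squared free traces, obtain pair order in the half-filled attractive Hubbard model at strong coupling. Their result covers the ground state and, for $d\ge4$, positive temperatures. For the boson-fermion model, Eq.~(\ref{gate}) allows us to reach positive temperature in three dimensions, without particle-hole symmetry, and to bound the stiffness from below.

We mention finally the limits of these results. Equations~(\ref{main1}) and (\ref{main2}) require a large boson density, their constants are far from optimal, and they do not cover hard-core bosons. Equation~(\ref{disp}) concerns the propagator at zero frequency, and Eq.~(\ref{main2}) the inertia of the condensate as defined in Eq.~(\ref{mass}). Neither determines the lifetime of a bosonic excitation at real frequency.

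\end{document}
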